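\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rank}{rank}
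\DeclareMathOperator{\len}{len}

\title{Torsion sections of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the torsion subgroups of the Mordell--Weil groups of Lagrangian fibrations with a rational section, for all known deformation types of irreducible holomorphic symplectic manifolds. Exactly \(25\) groups occur in type \(\Kn\) as \(n\) varies, \(27\) in type \(\OG10\) and \(5\) in type \(\OG6\). In type \(\Kum_n\) with \(n\ge3\) the torsion subgroup is always \((\Z/(n+1)\Z)^2\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(\pi\colon X\to\PP^n\) be a Lagrangian fibration with a rational section on a projective irreducible holomorphic symplectic manifold of dimension \(2n\ge4\). Oguiso~\cite{Og1,Og2} proved that its group of rational sections is finitely generated,
\[
  \MW(\pi)\cong\Z^r\oplus T(\pi),\qquad T(\pi)\text{ finite},
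\]
and he computed the rank \(r\).

Here we determine which groups occur as \(T(\pi)\) when \(X\) belongs to one of the four known deformation types. We write \(C_k\) for the cyclic group of order \(k\).

We begin with type \(\Kn\). Although the dimension of the fibres is unbounded, the answer is a finite list.

\begin{theorem}[\S\ref{proof:K3n}]\label{thm:K3n}
A group occurs as \(T(\pi)\) with \(X\) of type \(\Kn\) for some \(n\ge2\) if and only if it is one of the \(25\) groups in rows \textup{(a)--(d)} of Table~\ref{tab:groups}. In particular, the possible orders of a torsion section are
\begin{equation}\label{eq:orders}
  1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 8,\ 10,\ 12.
\end{equation}
\end{theorem}

The proof shows that the same \(25\) groups are the rational torsion subgroups of the Jacobians of generic curves in primitive, base point free, complete linear systems of genus at least \(2\) on K3 surfaces. Each group occurs for infinitely many \(n\). We do not determine the sublist belonging to a given~\(n\).

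In generalized Kummer type there are \((n+1)^2\) torsion sections that exist on every fibration~\cite{Kim}. In dimension at least \(6\), no special fibration acquires any others.

\begin{theorem}[\S\ref{proof:Kum}]\label{thm:Kum}
If \(X\) is of type \(\Kum_n\) with \(n\ge3\), then \(T(\pi)\cong C_{n+1}^2\). If \(X\) is of type \(\Kum_2\), then \(T(\pi)\) is \(C_3^2\) or \(C_3^3\). All these groups occur.
\end{theorem}

The last two theorems treat O'Grady's deformation types.

\begin{theorem}[\S\ref{proof:OG10}]\label{thm:OG10}
A group occurs as \(T(\pi)\) with \(X\) of type \(\OG10\) if and only if it is one of the \(27\) groups in rows \textup{(a), (b), (c), (e)} of Table~\ref{tab:groups}. The possible orders of a torsion section are again given by~\eqref{eq:orders}.
\end{theorem}

\begin{theorem}[\S\ref{proof:OG6}]\label{thm:OG6}
A group occurs as \(T(\pi)\) with \(X\) of type \(\OG6\) if and only if it is one of
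\[
  C_2^4,\qquad C_2^5,\qquad C_2^3\times C_4,\qquad C_2^2\times C_4^2,\qquad C_2^3\times C_4^2 .
\]
\end{theorem}

\begin{table}[ht]
\caption{Torsion subgroups of Mordell--Weil groups. The column K3 records the classical case of elliptic K3 surfaces.}\label{tab:groups}
\small
\begin{tabular}{llccc}
\toprule
 & groups & K3 & \(\Kn\) & \(\OG10\)\\
\midrule
(a) & \(C_1,\dots,C_8,\ C_2^2,\ C_2\times C_4,\ C_2\times C_6,\ C_3^2,\ C_4^2\) & yes & yes & yes\\
(b) & \(C_2^3,\ C_2^4,\ C_2^5,\ C_3^3,\ C_2^2\times C_4\) & no & yes & yes\\
(c) & \(C_{10},\ C_{12},\ C_3\times C_6,\ C_2^2\times C_6,\ C_2\times C_8,\ C_2\times C_4^2\) & no & yes & yes\\
(d) & \(C_2^6\) & no & yes & no\\
(e) & \(C_2^3\times C_4,\ C_3^4,\ C_5^2\) & no & no & yes\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Historical note}
The model for statements of this kind is Mazur's theorem on elliptic curves over \(\Q\)~\cite{Mazur}. For elliptic K3 surfaces the list is due to Cox~\cite{Cox}, with refinements by Miranda and Persson~\cite{MP} and by Shimada~\cite{Sh1}.

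In higher dimension, after Oguiso's work on the rank, Sacc\`a~\cite{Sacca} computed the Mordell--Weil group of the intermediate Jacobian fibration of a smooth cubic fourfold and showed that it is torsion free. Related computations, also for Beauville--Mukai systems, were made by Dutta, Mattei and Shinder~\cite{DMS}. Kim~\cite{Kim} proved that in the known types the kernel of the polarization consists of rational sections, which bounds \(T(\pi)\) from below. We are not aware of an earlier classification of \(T(\pi)\) in any dimension greater than two.

Translation by a torsion section is a symplectic birational transformation of finite order. Such transformations were classified by lattice methods in type \(\OG6\) by Grossi, Onorati and Veniani~\cite{GOV} and in type \(\OG10\) by Marquand and Muller~\cite{MM}; for Kummer type see~\cite{DMMN}. We do not use these classifications, but we compute divisibilities from gluing subgroups as in~\cite{GOV}. The use of Niemeier lattices in \S\ref{subsec:Niemeier} follows Nishiyama~\cite{Nishiyama} and Kond\=o~\cite{Kondo}. The finite groups attached to plane sextics in \S\ref{proof:OG10} were studied by Shimada~\cite{Sh2}.

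\subsection{Contents of the paper}
In Section~\ref{sec:prelim} we express \(\MW(\pi)\) through the Beauville--Bogomolov--Fujiki lattice and its exceptional classes, and we use the Torelli theorem to construct fibrations with a section. Section~\ref{sec:proofs} contains the classification. No step relies on a computer.

\section{Preliminaries}\label{sec:prelim}

We fix notation for lattices in \S\ref{subsec:lattices}. The results that we quote on fibrations and on exceptional divisors are stated in \S\ref{subsec:fibrations} and \S\ref{subsec:exceptional}. From them we derive an integral Shioda--Tate sequence in \S\ref{subsec:ST} and an existence statement in \S\ref{subsec:Torelli}.

\subsection{Lattices}\label{subsec:lattices}
Lattices are even and nondegenerate. We write \(L^\sharp=L^\vee/L\), \(\bU\) for the hyperbolic plane, and \([k]\) for the rank one lattice with a generator of square \(k\). The ADE lattices are negative definite. The \emph{norm} of \(x\) is \(-x^2\), a \emph{root} is a vector of norm \(2\), and the \emph{root sublattice} of a negative definite lattice is the span of its roots. The \emph{divisibility} of \(x\in L\) is the positive generator of \(x\cdot L\). The saturation of \(R\subset L\) is \(R^\sat=L\cap R_\Q\). For a finite abelian group \(G\), we put \(\len_p G=\dim G/pG\).

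We use three consequences of the gluing theory of~\cite{Nik2}. First,
\begin{equation}\label{eq:length}
\begin{split}
  \len_p R^\sharp-2\len_p(R^\sat/R)&\le\len_p (R^\sat)^\sharp\\
  &\le\rank L-\rank R+\len_p L^\sharp .
\end{split}
\end{equation}
Secondly, a lattice \(S\) of signature \((s_+,s_-)\) embeds primitively into some unimodular lattice of signature \((l_+,l_-)\), provided that \(8\mid l_+-l_-\), \(l_\pm\ge s_\pm\) and
\begin{equation}\label{eq:embed}
  \rank S+\len_p S^\sharp<l_++l_-\quad\text{for all }p
\end{equation}
\cite[Corollary~1.12.3]{Nik2}. Thirdly, if \(S\subset L\) is primitive and the \emph{gluing subgroup} \(H\subset S^\sharp\) is the image of \(L\), then (cf.~\cite[Lemma~2.1]{GOV})
\begin{equation}\label{eq:glue}
  (L^\vee\cap S_\Q)/S=H^\perp .
\end{equation}

Let \(R\) be a root lattice with a fixed set of simple roots. An element of order \(2\) in \(R^\sharp\) is represented by half the sum of a unique set of simple roots, its \emph{support}. The union of all supports consists of pairwise orthogonal roots. The class \(a\in\bA_k^\sharp=\Z/(k+1)\), with \(0\le a\le k\), has minimal norm \(a(k+1-a)/(k+1)\).

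\subsection{Lagrangian fibrations}\label{subsec:fibrations}
Let \(\pi\colon X\to\PP^n\) be a Lagrangian fibration on a projective manifold of known type. Put
\[
  L=H^2(X,\Z),\quad f=\pi^*\cO(1),\quad N=f^\perp/\Z f,\quad M=(\NS(X)\cap f^\perp)/\Z f .
\]
The map \(\pi\) is equidimensional~\cite{Mat1}, and the restriction of \(L\) to a smooth fibre has kernel \(f^\perp\) (see \cite{Og2}).

Unless stated otherwise, \(\pi\) has a rational section \(o\). This section is defined along a general line. The class \(\gamma\in H_2(X,\Z)/\mathrm{torsion}=L^\vee\) of the image of that line satisfies \(\gamma\cdot f=1\). Hence \(f\) is primitive and
\begin{equation}\label{eq:split}
  L\cap f^\perp\cap\gamma^\perp\xrightarrow{\ \sim\ }N .
\end{equation}
The lattice \(N\) has signature \((2,b_2-4)\), and \(M\) is primitive and negative definite.

The generic fibre is an abelian variety \(A\) over \(F=\CC(\PP^n)\), and \(\MW(\pi)=A(F)\). It has a unique primitive polarization \(\lambda\colon A\to\widehat A\). By \cite{Wie1,Wie2,MO,MR}, this polarization is principal in types \(\Kn\) and \(\OG10\), and has type \((1,2,2)\) in type \(\OG6\). In type \(\Kum_n\) it has type \((1,\dots,1,d,(n+1)/d)\), where \(d\) is the divisibility of \(f\) and \(d^2\mid n+1\).

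By \cite[Theorem~1.1]{Kim}, the group scheme \(K=\ker\lambda\) is constant. Moreover, translations by \(K\) belong to the group \(\Aut_0(X)\) of automorphisms acting trivially on \(L\).

\subsection{Exceptional classes}\label{subsec:exceptional}
A class in \(\NS(X)\) is \emph{exceptional} if it or its negative is stably prime exceptional in the sense of~\cite{Mar2}. Every prime divisor of negative square is exceptional. Every exceptional class is effective up to sign, and stays exceptional under deformations on which it stays of type \((1,1)\).

In types \(\Kn\) and \(\Kum_n\) put \(m=n-1\) and \(m=n+1\), respectively. There is a natural identification of \(L\) with \(v^\perp\subset\Lambda\), where \(\Lambda\) is \(4\bU\oplus2\bE_8\), respectively \(4\bU\), and \(v\) is primitive of square \(2m\) and of type \((1,1)\). For \(w\in\Lambda\) of type \((1,1)\) with \(w^2=0\) and \(w\cdot v=2\), put
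\[
  e_w=v-mw\in\NS(X).
\]
This class has square \(-2m\) and is primitive. Indeed \(e_w\cdot w=2\), and \(e_w\in2\Lambda\) would give \(4\mid m\) and then \(v\in2\Lambda\). Up to sign, the exceptional classes are the following algebraic classes.
\begin{itemize}
\item Types \(\Kn\) and \(\Kum_n\): the classes \(e_w\) with \(w\) primitive and \(2e_w\) with \(w\) imprimitive; in type \(\Kn\) with \(n\ge3\), also all roots (\cite[Theorem~1.11]{Mar2}, \cite[\S5]{Yos2}). In type \(\mathrm{K3}^{[2]}\), every root \(\delta\) equals \(e_{v-\delta}\).
\item Type \(\OG10\): the roots, and the classes of norm \(6\) and divisibility \(3\)~\cite{MO}.
\item Type \(\OG6\): the classes of norm \(4\) and divisibility \(2\), and the doubles of the roots of divisibility \(2\)~\cite{MR,Rap}.
\end{itemize}

\subsection{The Shioda--Tate sequence}\label{subsec:ST}
A divisor is \emph{vertical} if none of its components dominates \(\PP^n\). Let \(Q\subset M\) be the image of the group of vertical divisors.

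\begin{lemma}\label{lem:Q}
The lattice \(Q\) is generated by the images of the exceptional classes orthogonal to \(f\). It has a basis consisting of exceptional prime divisors orthogonal to \(\gamma\).
\end{lemma}
\begin{proof}
An effective divisor orthogonal to \(f\) is homologically trivial on a general fibre, hence vertical. So \(Q\) contains the images in question.

Over each prime divisor \(\Delta\subset\PP^n\), exactly one component of \(\pi^*\Delta\) meets \(o\) over the generic point of \(\Delta\), and it has multiplicity one. The other components, for all \(\Delta\), therefore generate \(Q\). They are orthogonal to \(\gamma\), so they are not proportional to \(f\) and have negative square. By~\eqref{eq:split}, a relation among them in \(M\) is a vertical principal divisor. Such a divisor is pulled back from \(\PP^n\). It omits the components meeting \(o\), so it is zero.
\end{proof}

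\begin{proposition}\label{prop:ST}
The polarization induces an exact sequence
\[
  0\to K\to\MW(\pi)\to M/Q\to0 .
\]
In particular, \(T(\pi)/K\cong\Tors(M/Q)\).
\end{proposition}
\begin{proof}
Restriction to the generic fibre identifies \(M/Q\) with \(\Pic^0(A)=\widehat A(F)\). It remains to show that \(\lambda\) is surjective on \(F\)-points.

Let \(\cL\) be a line bundle on \(X\) orthogonal to \(f\). Since \(K\) acts trivially on \(\Pic(X)\), the lifts of its elements to \(\cL\) form a central extension of \(K\) by \(\CC^*\). This extension embeds in the theta group of \(\cL|_A\), which is commutative because \(\cL|_A\in\Pic^0(A)\) \cite[\S23]{Mum1}. As \(\CC^*\) is divisible, the extension splits. Thus \(\cL|_A\) descends to a line bundle on \(A/K=\widehat A\), which is algebraically trivial and so defines a point \(x\in A(F)\). Since \(\lambda\) is self-dual, \(\lambda(x)=\cL|_A\).
\end{proof}

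\subsection{Torelli theorem}\label{subsec:Torelli}
In types \(\OG6\) and \(\OG10\), the group \(L^\sharp\) has no nonzero isotropic element. Hence \(f\) has divisibility one and \(L\cong\bU\oplus N\), with
\[
  N\cong2\bU\oplus2[-2],\qquad\text{respectively}\qquad N\cong2\bU\oplus2\bE_8\oplus\bA_2 .
\]
A \emph{marked fibration} is a Lagrangian fibration, not assumed to have a section, together with an isometry \(H^2(X,\Z)\cong\bU\oplus N\) under which \(\bU\) is algebraic and \(f\) is the first standard generator of \(\bU\). Its period lies in the period domain \(\cD\) of \(N\). The two components of \(\cD\) are exchanged by the isometry that is \(-1\) on a summand \(\bU\subset N\) and \(1\) on its complement.

\begin{proposition}\label{prop:Torelli}
In types \(\OG6\) and \(\OG10\) the following hold.
\begin{enumerate}[\upshape(i)]
\item Each point of \(\cD\) is the period of a marked fibration, unique up to a birational map respecting the fibrations.
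\item Each marked fibration has a rational section.
\end{enumerate}
In particular, every primitive negative definite sublattice of \(N\) occurs as \(M\).
\end{proposition}
\begin{proof}
(i) The period map is surjective. An isotropic class in the closure of the positive cone can be moved into the closure of the birational K\"ahler cone by the group \(W\) generated by exceptional reflections. It then defines a Lagrangian fibration on a birational model (\cite[\S7]{MR}, \cite[\S2]{MO}). This proves existence.

The monodromy group is \(\mathrm O^+(L)\) \cite{MR,Ono}. So a Hodge isometry that matches two fibration classes is a parallel transport operator. By \cite[Theorem~1.6]{Mar1}, its composition with some \(g\in W\) is induced by a birational map. Both \(f\) and \(g(f)\) lie in the closure of the fundamental chamber of \(W\), so \(g(f)=f\).

(ii) Let \(\cD'\subset\cD\) be the set of periods of marked fibrations with a rational section. By~\cite{Mat2}, a marked fibration extends to a family over a ball \(B\subset\cD\) around its period. A member has a rational section if and only if it contains an effective \(n\)-cycle \(Z\) with \(f^n\cdot Z=1\). The relative cycle space has countably many components, and they are proper over \(B\) because the members are K\"ahler. So \(\cD'\cap B\) is a countable union of closed analytic subsets. By Baire's theorem, it equals \(B\) as soon as it has an interior point. Hence the interior of \(\cD'\) is closed, and it suffices to find one interior point.

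Take a K3 or abelian surface whose N\'eron--Severi group is generated by an ample class \(\theta\) of square \(2\). Let \(X_0\to|2\theta|\) be the symplectic resolution of the moduli space of sheaves with Mukai vector \(v_0=(0,2\theta,-4)\), or of its Albanese fibre in the abelian case. By~\cite{PR}, it has the required type, and \(\NS(X_0)_\Q\) is spanned by the exceptional divisor and by the algebraic part of \(v_0^\perp\). The latter is
\[
  \langle(0,0,1),(1,-\theta,0)\rangle\cong\bU ,
\]
and it contains \(f\).

For every \(C\in|2\theta|\), the sheaf \(\cO_C\) is stable: its proper pure quotients have class \(\theta\) and Euler characteristic \(-1>-4/2\). These sheaves form a regular section, disjoint from the exceptional divisor, so \(\gamma\in\bU\). A Lagrangian submanifold deforms wherever the class of the symplectic form restricts to zero on it~\cite{Voisin}. So this section deforms over a neighbourhood of the period of \(X_0\) in \(\cD\).

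For the last assertion, choose a very general period orthogonal to the given sublattice.
\end{proof}

\section{Proofs}\label{sec:proofs}

We first study overlattices of root lattices on K3 surfaces in \S\ref{subsec:K3}, and the classes \(e_w\) in \S\ref{subsec:special}. This settles the two infinite series in \S\ref{proof:K3n} and \S\ref{proof:Kum}. Type \(\OG10\), treated in \S\ref{proof:OG10}, needs in addition the bound of \S\ref{subsec:Niemeier}. Type \(\OG6\) is treated in \S\ref{proof:OG6}.

\subsection{Singular K3 surfaces}\label{subsec:K3}
Let \(\widetilde Y\) be a K3 surface with a big and nef class \(\beta\), and let \(\widetilde Y\to Y\) contract the curves orthogonal to \(\beta\). These curves span the root sublattice \(R\) of \(\beta^\perp\cap\NS(\widetilde Y)\), which has rank at most \(19\). Put \(T_0=R^\sat/R\). No nonzero element of \(T_0\) is represented by a root. The next lemma is the classical covering argument.

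\begin{lemma}\label{lem:cover}
One of the following holds.
\begin{enumerate}[\upshape(i)]
\item The group \(G=\Hom(T_0,\CC^*)\) acts faithfully and symplectically on a K3 surface \(\widetilde Z\). The Dynkin diagram of \(R\) contains the diagram \(R_G\) of the singularities of \(\widetilde Z/G\), and \(T_0=R_G^\sat/R_G\).
\item The surface \(Y\) is the quotient of an abelian surface by a symplectic automorphism of order \(2\), \(3\), \(4\) or \(6\) with a fixed point. Accordingly, \(T_0\) embeds in \(C_2^5\), \(C_3^3\), \(C_2^2\times C_4\) or \(C_6\), and \(R\) is \(16\bA_1\), \(9\bA_2\), \(4\bA_3\oplus6\bA_1\) or \(\bA_5\oplus4\bA_2\oplus5\bA_1\).
\end{enumerate}
The groups \(T_0\) that occur are those in rows \textup{(a)} and \textup{(b)} of Table~\ref{tab:groups}.
\end{lemma}
\begin{proof}
The group \(T_0\) is the torsion of the divisor class group of \(Y\). It defines a connected \(G\)-cover \(Z\to Y\), \'etale in codimension one. The surface \(Z\) has ADE singularities and a \(G\)-invariant symplectic form, so it is either birational to a K3 surface \(\widetilde Z\) or abelian.

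In the first case, \(\widetilde Y\) is also the minimal resolution of \(\widetilde Z/G\). The smooth locus of \(\widetilde Z/G\) has fundamental group \(G\), which gives (i).

In the second case, let \(G_0\subset G\) be the subgroup of translations. The quotient \(G/G_0\) is an abelian subgroup of \(\mathrm{SL}_2(\CC)\) preserving a lattice, hence cyclic of order \(2\), \(3\), \(4\) or \(6\). A lift \(g\) of a generator has a fixed point. So \(G=G_0\times\langle g\rangle\) and \(Y=(Z/G_0)/\langle g\rangle\). Here \(G_0\subset\ker(g-1)\), which is \(C_2^4\), \(C_3^2\), \(C_2^2\) or trivial. This gives (ii).

By Nikulin~\cite{Nik1}, the abelian groups acting symplectically on K3 surfaces are those of row (a), \(C_2^3\) and \(C_2^4\). They occur as \(T_0\) for the corresponding quotients. The smooth locus of \(Z/\langle g\rangle\), with \(Z\) abelian, has first homology \(\langle g\rangle\times H_1(Z,\Z)/(g-1)\). This yields the remaining three groups.
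\end{proof}

In case (i), the projection of \(T_0=\Hom(G,\CC^*)\) to the discriminant group of a component of \(R_G\) is restriction to the corresponding stabilizer. We need the following values from~\cite{Nik1}:
\[
\begin{array}{c|ccccc}
G & C_7 & C_8 & C_2\times C_6 & C_4^2 & C_2^4\\ \hline
R_G & 3\bA_6 & 2\bA_7\oplus\bA_3\oplus\bA_1 & 3\bA_5\oplus3\bA_1 & 6\bA_3 & 15\bA_1
\end{array}
\]
For \(G=C_2^4\), the \(15\) stabilizers are the \(15\) subgroups of order \(2\).

\begin{lemma}\label{lem:index2}
Let \(T\subset R^\sharp\) contain \(T_0\) with index \(2\). Then one of the following holds:
\begin{enumerate}[\upshape(i)]
\item \(T\) appears in rows \textup{(a)--(d)} of Table~\ref{tab:groups};
\item \(T\cong C_{14}\) and \(R=3\bA_6\oplus\bA_1\);
\item \(T\cong C_2^3\times C_4\) and \(T_0\cong C_2^2\times C_4\).
\end{enumerate}
\end{lemma}
\begin{proof}
Going through rows (a) and (b), we see that the pairs \((T,T_0)\) to be examined are
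\begin{gather*}
(C_3^2\times C_6,\,C_3^3),\quad(C_2^2\times C_8,\,C_2^2\times C_4),\quad(C_2^4\times C_4,\,C_2^5),\quad(C_2^3\times C_4,\,C_2^4),\\
(C_{16},\,C_8),\quad(C_2\times C_{12},\,C_2\times C_6),\quad(C_4\times C_8,\,C_4^2),\quad(C_{14},\,C_7).
\end{gather*}
Case (ii) of Lemma~\ref{lem:cover} can only concern the first four pairs, and there the exponent of \(R^\sharp\) is too small. So we are in case (i), and the first three pairs do not occur.

Let \(T_0\cong C_2^4\), and suppose that \(0\ne y\in T_0\) is divisible by \(2\) in \(R^\sharp\). A component of \(R\) on which \(y\) is nonzero is \(\bA_{4j-1}\) or \(\bD_{2j+1}\). Its discriminant group has only one element of order \(2\), whose support has at least two nodes. These are nodes of \(R_G\), and the support of each element of \(T_0\) contains both or neither. This is impossible, as distinct nodes of \(R_G\) have distinct stabilizers.

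In the last four cases \(R_G\) has rank \(18\). So \(R\) has at most one extra node, and at most one component that is not a component of \(R_G\).

If \(T\) is \(C_{16}\), \(C_2\times C_{12}\) or \(C_4\times C_8\), pick \(x\in T\) of order \(16\), \(4\) or \(8\), respectively. The involution \(z\in\langle x\rangle\) lies in \(T_0\) and vanishes on all old components. Thus the new component is \(\bA_{4j-1}\) or \(\bD_{2j+1}\), and \(z\) has minimal norm \(j\) or \(1\). This norm must be even and different from \(2\), so the component is \(\bA_{15}\). That forces \(T_0\cong C_8\) and \(R=\bA_{15}\oplus\bA_3\oplus\bA_1\). But a generator of \(T_0\) is nonzero on \(\bA_1\), so it cannot be \(2x\).

Finally, let \(T\cong C_{14}\), so that \(R\ne R_G\). A generator of \(T_0\) is nonzero on each \(\bA_6\), so every component of \(R\) containing one of them has determinant divisible by \(7\). This leaves \(3\bA_6\oplus\bA_1\) and \(\bA_{13}\oplus\bA_6\). In the latter, an element \((2a,b)\) of order \(7\) has square \((2a^2+b^2)/7\) modulo \(\Z\). This is not an integer, because \(-2\) is not a square modulo \(7\).
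\end{proof}

\subsection{Special vectors}\label{subsec:special}
Let \(X\) be of type \(\Kn\) or \(\Kum_n\). Put \(\Gamma=(\Lambda\cap f^\perp)/\Z f\). This is the K3 lattice, respectively \(3\bU\), with a Hodge structure of K3 type. If \(\beta\in\Gamma\) is the image of \(v\), then \(\beta^2=2m\) and \(N=\beta^\perp\). A \emph{special vector} is a vector
\[
  \alpha=\beta-mE\in M,\qquad\text{where } E\in\Gamma \text{ is algebraic},\quad E^2=0,\quad E\cdot\beta=2 .
\]
If \(w\) lifts \(E\), then one of \(w\) and \(w+f\) is primitive. By Lemma~\ref{lem:Q}, the lattice \(Q\) is therefore generated by the special vectors in type \(\Kum_n\). In type \(\Kn\), it is generated by the special vectors and the root sublattice \(R\) of \(M\). For special vectors \(\alpha,\alpha'\) and a root \(\delta\in M\), we have
\begin{equation}\label{eq:special}
  \alpha^2=-2m,\qquad \alpha\cdot\alpha'=m\,(m\,E\cdot E'-2),\qquad \alpha\cdot\delta=-m\,E\cdot\delta .
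\end{equation}

\begin{lemma}\label{lem:special}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item If \(m\ge5\), there is at most one special vector, and it is orthogonal to all roots of \(M\).
\item In type \(\Kn\), either \(Q=R\), or \(Q\) is the orthogonal sum \(R\oplus\Z\alpha\) with \(\alpha\) special and primitive.
\item In type \(\Kum_n\), either \(Q=0\), or \(Q=\Z\alpha\) with \(\alpha\) special and primitive, or \(n=2\), \(\rank Q=2\) and \(\Tors(M/Q)\cong C_3\).
\end{enumerate}
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality and~\eqref{eq:special} give \(m(E\cdot\delta)^2\le4\) and \(0\le m\,E\cdot E'\le4\). The extreme values \(0\) and \(4\) mean \(\alpha'=\alpha\) and \(\alpha'=-\alpha\). This proves (i).

(ii) Let \(\alpha\notin R\) be special, so \(m\ge2\). If \(E\cdot\delta\ne0\), then \(E\cdot\delta=\pm1\) and \(\delta\mp\alpha\) is a root, contradicting \(\alpha\notin R\). Thus \(\alpha\perp R\). If a special vector \(\alpha'\ne\pm\alpha\) existed, then \(E\cdot E'=1\), and \(E-E'\) would be a root not orthogonal to \(\alpha\). Hence \(Q=R\oplus\Z\alpha\).

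One element of the basis in Lemma~\ref{lem:Q} is then a multiple of a class \(e_w\) lifting \(\pm\alpha\). This class is primitive and orthogonal to \(\gamma\), so \(\alpha\) is primitive by~\eqref{eq:split}.

(iii) If \(\rank Q=1\), the same argument applies. Two nonproportional special vectors can exist only if \(m=3\) and \(E\cdot E'=1\), and then they form an angle \(2\pi/3\). So there are at most three special vectors, and \(Q\cong\bA_2(3)\). The vector \((\alpha-\alpha')/3=E'-E\) generates with \(Q\) an overlattice \(\bA_2\) of index \(3\), and \(\bA_2\) has no proper overlattice.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K3n}}\label{proof:K3n}
Here \(T=T(\pi)\) equals \(Q^\sat/Q\).

\subsubsection*{Necessity}
By the surjectivity of the period map, \(\Gamma=H^2(\widetilde Y,\Z)\) for a K3 surface on which \(\beta\) is nef. If \(Q=R\), we conclude by Lemma~\ref{lem:cover}.

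Otherwise \(Q=R\oplus\Z\alpha\) with \(\alpha=\beta-mE\). Then \(E\perp R\) and \(\rank R\le18\). Write \(y\in Q^\sat\) as \(c\alpha+r\) with \(r\in R^\vee\). We have \(2c=y\cdot E\in\Z\), so \(T_0\) has index at most \(2\) in \(T\). As \(\alpha\) is primitive, the map \(y\mapsto r\) embeds \(T\) in \(R^\sharp\). Case (ii) of Lemma~\ref{lem:index2} is excluded by the rank. It remains to show that \(T_0\not\cong C_2^2\times C_4\).

Otherwise \(Y=Z/\langle g\rangle\), with \(Z\) abelian and \(g\) of order \(4\). Let \(E_0\) be the primitive class of which \(E\) is a positive multiple. Both \(E_0\) and \(\beta\) descend to Cartier classes on \(Y\). The pullback of \(E_0\) to \(Z\) is isotropic of positive degree, hence nef. So \(E_0\) is nef, and it is the fibre class of a genus one fibration \(Y\to\PP^1\).

This fibration is the quotient by \(g\) of a fibration of \(Z\) over an elliptic curve. Since \(g\) has eigenvalues \(\pm i\), it acts on that curve with order \(4\) and with a fixed point. As \(Z\to Y\) is \'etale in codimension one, some fibre of \(Y\to\PP^1\) is four times a Weil divisor. Thus \(4\mid\beta\cdot E_0\), contradicting \(\beta\cdot E=2\).

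\subsubsection*{Existence}
Start with a Hodge structure of K3 type on the K3 lattice \(\Gamma\) and a primitive algebraic class \(\beta\) of square \(2m\ge10\). Assume that no algebraic isotropic class has product \(1\) with \(\beta\). By Lemma~\ref{lem:special}(i), whose proof is purely numerical, this holds if there is no special vector, or if there is one with \(E\) primitive.

Realize \(\beta\) as a nef class on a K3 surface. Then \(|\beta|\) is base point free~\cite{SD}. For a generic polarization, the moduli space of stable sheaves with Mukai vector \((0,\beta,-m)\) is of type \(\mathrm{K3}^{[m+1]}\)~\cite{Yos1}. Its support map is a Lagrangian fibration with \(f=\pm(0,0,1)\) and with the rational section \(C\mapsto\cO_C\). Its associated pair is \((\Gamma,\beta)\). So it suffices to construct suitable pairs.

\emph{Rows (a) and (b).} Take \(R\subset\Gamma\) realizing the group in Lemma~\ref{lem:cover}. Choose a primitive \(\beta\in R^\perp\) of square at least \(10\), and a very general period orthogonal to \(R\) and \(\beta\). Then \(M=R^\sat\). By Lemma~\ref{lem:special}(i) there is no special vector, so \(T=T_0\).

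\emph{Row (c).} There are elliptic K3 surfaces with the following reducible fibres \(R\) and Mordell--Weil groups \(T_0\)~\cite{SZ}.
\[
\begin{array}{l|l|c|l}
R & T_0 & |S^\sharp| & (S+\Z r)/R\\ \hline
2\bA_9 & C_5 & 4 & C_{10}\\
\bA_{11}\oplus\bA_3\oplus2\bA_2 & C_6 & 12 & C_{12}\\
2\bA_5\oplus4\bA_2 & C_3^2 & 36 & C_3\times C_6\\
3\bA_5\oplus3\bA_1 & C_2\times C_6 & 12 & C_2^2\times C_6\\
2\bA_7\oplus\bA_3\oplus\bA_1 & C_8 & 8 & C_2\times C_8\\
6\bA_3 & C_4^2 & 16 & C_2\times C_4^2
\end{array}
\]
Their N\'eron--Severi lattices are \(\bU\oplus S\), where \(S=R^\sat\) has root sublattice \(R\). Choose \(r\in S^\vee\) of order \(2\) modulo \(S\). In the second line, the involution of \(T_0\) is \((6,2,0,0)\in R^\sharp\), and we take \(r\) in the class \((3,1,0,0)\). In the other lines any choice gives the last column, in view of the exponent of \(R^\sharp\).

Let \(E,E'\) be the standard basis of \(\bU\), and put
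\[
  \beta=2E'+2kE+2r,\qquad k\gg0 .
\]
This class is primitive, \(m=4k+2r^2\), and \(\alpha=\beta-mE\) is special. The isometric embedding \(\phi(y)=y-(y\cdot r)E\) identifies \(S\) with \(M\cap E^\perp\). Moreover, \(M=\phi(S)+\Z x\) with \(x=E'-kE\), and \(\alpha=2x+\phi(2r)\). By Lemma~\ref{lem:special}(i), \(Q=\phi(R)\oplus\Z\alpha\). Therefore \(T=M/Q\cong(S+\Z r)/R\).

\emph{Row (d).} Take the Kummer surface of a product of two nonisogenous elliptic curves. Let \(R=16\bA_1\) be spanned by the exceptional curves, and let \(E,E'\) be the two fibre classes, so \(E\cdot E'=2\). Let \(e,e'\) be the central curves of two fibres of type \(\mathrm I_0^*\), one in each fibration. Then \(E\equiv2e\) and \(E'\equiv2e'\) modulo \(R\).

For \(k\ge3\), the class \(\beta=E'+kE\) is primitive because \(\beta\cdot e=1\). We get \(Q=R\oplus\Z\alpha\) with \(\alpha=E'-kE\). The vector \(e'-ke\) lies in \(Q^\sat\) and has product \(1\) with \(E\). So \(T\subset R^\sharp\) contains \(T_0\cong C_2^5\) with index \(2\), and \(T\cong C_2^6\). \qed

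\subsection{Proof of Theorem~\ref{thm:Kum}}\label{proof:Kum}
We first show that the section forces \(d=1\), so that \(K\cong C_{n+1}^2\). This is clear for \(n=2\), since \(d^2\mid n+1\).

Suppose that \(Q=\Z\alpha\). If \(\beta\) were imprimitive, then \(E\cdot\beta=2\) would give \(\beta\in2\Gamma\), hence \(4\mid m\) and \(\alpha\in2\Gamma\). So \(\beta\) is primitive. On the other hand, \(f/d\in L^\vee\) means that \(f+cv\in d\Lambda\) for some integer \(c\), necessarily prime to \(d\). Thus \(\beta\in d\Gamma\), and \(d=1\).

Suppose that \(Q=0\), and let \(\iota\) be the birational involution given by \(-1\) on \(A\). Locally over \(\PP^n\), it conjugates the Hamiltonian flow of each function on the base to its inverse. Hence its indeterminacy locus is invariant under these flows. Their orbits through smooth points of \(\pi\) have dimension \(n\), while the indeterminacy locus has codimension at least \(2\). So \(\iota\) is regular along \(o\) over the complement of a subset of codimension \(2\) in \(\PP^n\). It fixes \(o\) pointwise, and therefore \(\iota^*\) fixes \(\gamma\).

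The map \(\iota\) is antisymplectic and acts as \(-1\) on \(M=\Pic^0(A)\). So \(\iota^*\) is \(-1\) on the rank \(5\) lattice \(N\). As it fixes \(f\), it has determinant \(-1\). In type \(\Kum_n\), a monodromy operator acts on \(L^\sharp\) as multiplication by its determinant \cite[Theorem~2.3]{Mon}. It follows that \(2\gamma\in L\), whence \(d\mid2\). If \(d=2\), then \(f/2\) is the only element of order \(2\) in the cyclic group \(L^\sharp\). So \(\gamma\) lies in \(L\) or in \(f/2+L\), and \(\gamma\cdot f\) is even, a contradiction.

By Proposition~\ref{prop:ST} and Lemma~\ref{lem:special}(iii), either \(T(\pi)=K\), or \(n=2\) and \(T(\pi)/K\cong C_3\). In the latter case, let \(t\) be the translation by a torsion section. The group \(\Aut_0(X)\) is normal in the group of birational transformations. It is isomorphic to \(C_3^4\rtimes\langle j\rangle\), where the involution \(j\) acts by inversion~\cite{BNS}. So \(tjt^{-1}=uj\) with \(u\in C_3^4\).

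Since \(j\) preserves the fibration, \(u=t\cdot jt^{-1}j^{-1}\) is a translation and commutes with \(t\). Hence \(t^3jt^{-3}=u^3j=j\). But \(j\) inverts \(t^3\in K\), so \(t^3=1\). Thus \(T(\pi)\cong C_3^3\).

For existence, take an abelian surface with a base point free polarization \(\beta\) of type \((1,m)\). The Albanese fibre of the moduli space with Mukai vector \((0,\beta,-m)\) is of type \(\Kum_{m-1}\)~\cite{Yos1}. It is fibred over \(|\beta|\), with rational section \(C\mapsto\cO_C\). A surface of Picard rank one gives \(Q=0\).

On the square of an elliptic curve, let \(\beta\) be the sum of the two axes and the diagonal. Then \(m=3\). No elliptic curve has degree one, so \(\beta\) is base point free. The three curves define special vectors spanning a lattice of rank \(2\), and we obtain \(C_3^3\). \qed

\subsection{Niemeier lattices}\label{subsec:Niemeier}
In this subsection and the next, \(N=2\bU\oplus2\bE_8\oplus\bA_2\).

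Let \(\Pi\) be a negative definite Niemeier lattice with root sublattice \(\Phi\ne0\). The glue groups \(\Pi/\Phi\) are listed with generators in \cite[Table~16.1]{CS}. The coefficient of each of the \(24\) simple roots defines a character \(\Pi/\Phi\to\Q/\Z\). If \(R\) is spanned by some simple roots, then \(R^\sat/R\) is the common kernel of the characters of the remaining nodes.

On the class \(a\in\bA_k^\sharp\), the \(j\)th node takes the value \(-ja/(k+1)\). In \(\bD_k\), the nodes \(j\le k-2\) take the value \(0\) on the vector class and \(j/2\) on the spinor classes, and the last two nodes take the value \(1/2\) on the vector class. In \(\bE_6\), the branch node and the end of the short arm give the trivial character.

\begin{proposition}\label{prop:Niemeier}
Let \(R\subset N\) be a root lattice containing all roots of \(S=R^\sat\). Then \(T=S/R\) appears in row \textup{(a), (b), (c)} or \textup{(e)} of Table~\ref{tab:groups}.
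\end{proposition}
\begin{proof}
We may assume \(R\ne0\). We have \(\rank S\le20\), and \(\rank S+\len_pS^\sharp\le23\) by~\eqref{eq:length}. By~\eqref{eq:embed}, \(S\) embeds primitively in a Niemeier lattice \(\Pi\). The roots of \(R\) are then all the roots of \(\Pi\) in a linear subspace, so we may assume that \(R\) is spanned by simple roots. Thus \(T\) is a subgroup of \(\Pi/\Phi\) \emph{on which at least four nodes vanish}.

Suppose first that \(C_2^6\subset T\). The supports of the elements of order \(2\) form a binary code on a set of orthogonal simple roots. Its weights are at least \(8\), since \(S\) is even and has no new roots. A binary linear code of dimension \(6\) and minimal weight at least \(8\) has length at least \(18\). (By the Griesmer bound, a shorter one has parameters \([17,6,8]\). Its punctured residual code has parameters \([8,5,\ge3]\), which violates the Hamming bound; see~\cite{MS}.) Now apply~\eqref{eq:length} to \(17\) of these roots. It gives such a code of length \(17\), a contradiction. So \(C_2^6\not\subset T\).

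The \(27\) groups in the statement are closed under passing to subgroups. Apart from \(24\bA_1\) and \(6\bD_4\), which are now settled, the only root systems whose glue group is not among them are the following.
\begin{itemize}
\item \(2\bA_{12}\), \(4\bA_6\), \(6\bA_4\), \(2\bA_9\oplus\bD_6\) and \(2\bA_7\oplus2\bD_5\), with glue groups \(C_{13}\), \(C_7^2\), \(C_5^3\), \(C_2\times C_{10}\) and \(C_4\times C_8\). The glue group surjects onto the discriminant group of each component. So \(0\), \(0\), \(0\), \(2\) and \(2\) nodes vanish on it, respectively. Hence \(T\) is a proper subgroup, and all proper subgroups are in the table.
\item \(3\bA_8\), with glue group \(C_3\times C_9\). The elements of order \(9\) have three invertible coordinates, so no node vanishes on them. Hence \(T\subset C_3^2\).
\item \(12\bA_2\), with the ternary Golay code. At least two coordinates vanish on \(T\), so \(T\subset C_3^4\).
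\item \(8\bA_3\), with glue group \(C_4^4\), whose reduction modulo \(2\) is the \([8,4,4]\) Hamming code. On \(T\), either one coordinate is zero and another is even, or four coordinates are even. In both cases \(|T|\le32\). So \(T\) embeds in \(C_2\times C_4^2\) or in \(C_2^3\times C_4\).
\item \(4\bA_5\oplus\bD_4\), with glue group \(C_2^3\times C_3^2\). We must exclude a subgroup \(C_6^2\). Its \(3\)-part is nonzero on each \(\bA_5\), so only the middle node of an \(\bA_5\) can vanish on it. The \(2\)-part of the glue group is the even weight code on the four \(\bA_5\), and it maps onto \(\bD_4^\sharp\) with kernel \(\langle1111\rangle\). On a subcode of dimension \(2\) containing \(1111\), no middle node and two nodes of \(\bD_4\) vanish. On any other subcode of dimension \(2\), at most one middle node and one node of \(\bD_4\) vanish. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:OG10}}\label{proof:OG10}
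Again \(T=T(\pi)\) equals \(Q^\sat/Q\). Call a vector of \(N\) \emph{long} if it has norm \(6\) and divisibility \(3\). By Lemma~\ref{lem:Q}, the lattice \(Q\) is generated by the root sublattice \(R\) of \(M\) and by the long vectors of \(M\).

If a long vector \(\alpha\in M\) is not orthogonal to a root \(\delta\in M\), then \(\alpha\cdot\delta=\pm3\) and \(\delta\pm\alpha\) is a root. So \(\alpha\in R\). If \(\alpha'\ne\pm\alpha\) is another long vector of \(M\), then one of \((\alpha\pm\alpha')/3\) lies in \(N\). It has norm less than \(3\), so it is a root, and it is not orthogonal to \(\alpha\). Hence either \(Q=R\), or \(Q=R\oplus\Z\alpha\) and \(\pm\alpha\) are the only long vectors of \(M\).

For a long vector \(\alpha\), the lattice \(\alpha^\perp\subset N\) has signature \((2,19)\) and discriminant group of order \(2\). So it is isometric to \(\beta^\perp\) for a vector \(\beta\) of square \(2\) in the K3 lattice \(\Gamma\). The lattice \(N\) is the index \(2\) overlattice of \(\alpha^\perp\oplus\Z\alpha\), and orthogonal projection gives
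\begin{equation}\label{eq:sextic}
  N/\Z\alpha\cong(\beta^\perp)^\vee\cong\Gamma/\Z\beta .
\end{equation}

\subsubsection*{Necessity}
If \(Q=R\), apply Proposition~\ref{prop:Niemeier}. Otherwise, transport the Hodge structure of \(\alpha^\perp\) to \(\beta^\perp\), so that \S\ref{subsec:K3} applies to \(R\). By~\eqref{eq:sextic}, the group \(T\) embeds in \(R^\sharp\) and contains \(T_0\) with index at most \(2\). By Lemmas~\ref{lem:cover} and~\ref{lem:index2}, we only have to exclude \(C_{14}\) and \(C_2^6\).

If \(T\cong C_{14}\), its involution is \((\alpha+\delta)/2\), where \(\delta\) generates the component \(\bA_1\). This is a root outside \(R\), which is absurd.

If \(T\cong C_2^6\), then \(Y\) is a Kummer surface. So \(R=16\bA_1\), and \(N\) contains half the sum of all \(16\) simple roots. An element of \(T\setminus T_0\) has the form \((\alpha+\delta_1+\dots+\delta_j)/2\). It has even norm, so \(j\) is odd. Then the product of these two vectors is not an integer.

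\subsubsection*{Existence}
By Proposition~\ref{prop:Torelli}, it suffices to find suitable primitive negative definite sublattices \(M\subset N\).

\emph{Row (a).} Take the lattice \(R\) of reducible fibres of an elliptic K3 surface with the given torsion. Let \(M=R^\sat\subset2\bU\oplus2\bE_8\subset N\). A unimodular summand contains no long vector, so \(T=R^\sat/R\).

\emph{Seven groups from Niemeier lattices.} In each line below, delete the four indicated nodes from \(\Phi\). Let \(R\) be the span of the other simple roots, and put \(S=R^\sat\) and \(P=S^\perp\) in \(\Pi\).
\[
{\small
\begin{array}{l|l|l|l}
\Phi & \text{deleted nodes} & S/R & P\\ \hline
12\bA_2 & \text{two components} & C_3^4 & 2\bA_2\\
6\bA_4 & \text{one component} & C_5^2 & \bA_4\\
8\bA_3 & \text{one component, one other middle node} & C_2\times C_4^2 & \bA_3\oplus[-4]\\
4\bA_5\oplus\bD_4 & \bD_4 & C_3\times C_6 & \bD_4\\
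2\bA_7\oplus2\bD_5 & 2\text{ in the first }\bD_5;\ 1,2,3\text{ in the second} & C_2\times C_8 & \bA_1\oplus\bA_3\\
2\bA_9\oplus\bD_6 & 1,2,3,4\text{ in }\bD_6 & C_{10} & \bD_4\\
\bA_{11}\oplus\bD_7\oplus\bE_6 & \text{those with trivial character} & C_{12} & 2\bA_1\oplus\bA_2
\end{array}}
\]
The groups \(S/R\) are read off from the glue codes. The lattice in the last column lies in the rational span of the four deleted fundamental weights. It is all of \(P\), because its discriminant group has order \(|R^\sharp|/|S/R|^2\).

Each \(P\) embeds primitively in \(\bE_8\). In the third line, use the vector \((1,1,1,1,0)\in\bD_5=\bA_3^\perp\); in the others, use a subdiagram. The complement \(P'\) is \(2\bA_2\) in the first line and contains \(\bA_3\) in the others. It has the same discriminant form as \(S\). So \(S\) and \(P'(-1)\) glue to a unimodular lattice of signature \((4,20)\). Choose \(\bA_2\subset P'\), inside \(\bA_3\) when there is one. The complement of \(\bA_2(-1)\) is isometric to \(N\) and contains \(M=S\) primitively.

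We check that \(S\) contains no long vector \(\alpha\). Otherwise \(\alpha/3\) would be glued to some \(u\in\bA_2^\vee\setminus\bA_2\), and \(u\) would pair integrally with \(P'\). This is impossible if \(\bA_2\subset\bA_3\subset P'\). In the first line, \(\alpha/3\in S^\vee\) has norm \(2/3\) and is the projection of a vector of \(\Pi\). That gives a nonzero word of weight at most \(3\) in the Golay code, which is also impossible. So \(T=S/R\) in all seven cases. Deleting a third component in the first line gives \(C_3^3\).

\emph{Three groups from degree two.} Let \(\beta\in\Gamma\) have square \(2\). Let \(R\subset\beta^\perp\) be a root lattice containing all roots of \(R^\sat\), and assume that \((\beta+\delta)/2\notin\Gamma\) for each root \(\delta\in R\). Take \(M=(R\oplus\Z\alpha)^\sat\subset N\). A root of \(M\) outside \(R\) would have the form \((\pm\alpha+\delta)/2\), which the assumption excludes. So \(Q=R\oplus\Z\alpha\), and by~\eqref{eq:sextic}
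\[
  T\cong(R\oplus\Z\beta)^\sat/(R\oplus\Z\beta).
\]
The assumptions hold for the double plane branched along a sextic with ADE singularities of type \(R\), since there \(|\beta|\) is base point free.

For six general lines, \(R=15\bA_1\). Applying~\eqref{eq:length} to \(R\oplus\Z\beta\subset\Gamma\) gives \(\len_2T\ge5\). By the first part of the proof, \(T\cong C_2^5\).

For a smooth conic and four tangent lines, \(R=4\bA_3\oplus6\bA_1\), and~\eqref{eq:length} gives \(\len_2T\ge4\). The discriminant group of \((R\oplus\Z\beta)^\sat\) has order \(2^{15}/|T|^2\), exponent at most \(4\) and length at most \(3\). So \(T\) is a \(2\)-group of order at least \(32\). If \(T\cong C_2^5\), then \(T_0\) is \(C_2^4\) or \(C_2^5\), and Lemma~\ref{lem:cover} provides \(15\) orthogonal simple roots. But \(R\) has at most \(14\). So \(T\cong C_2^3\times C_4\).

Next, let \(R=3\bA_5\oplus3\bA_1\). Enlarge \(\Z\beta\oplus R\) by the glue vectors
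\[
  \tfrac\beta2+(3,0,0;0,1,1),\quad \tfrac\beta2+(0,3,0;1,0,1),\quad \tfrac\beta2+(0,0,3;1,1,0),\quad (2,2,2;0,0,0).
\]
The result is an even lattice of signature \((1,18)\) with discriminant group of order \(6\). It embeds primitively in \(\Gamma\) by~\eqref{eq:embed}. All nonzero elements of \(T_0\) have minimal norm \(4\), and no nonzero glue class vanishes on \(3\bA_5\). So the assumptions hold, and \(T\cong C_2^2\times C_6\).

\emph{The last three groups.} In the two sextic examples, replace \(M\) by \(R^\sat\), which contains no long vector. This realizes the groups \(T_0\). They are \(C_2^4\) by Lemma~\ref{lem:cover}, and \(C_2^2\times C_4\) by Lemma~\ref{lem:index2}. Deleting one node from \(15\bA_1\) gives \(C_2^3\). \qed

\subsection{Proof of Theorem~\ref{thm:OG6}}\label{proof:OG6}
Now \(N=2\bU\oplus2[-2]\) and \(K\cong C_2^4\). Put \(T=T(\pi)\) and \(\overline T=T/K=Q^\sat/Q\). A vector of divisibility \(2\) in \(N\) is \emph{short} if it has norm \(2\), and \emph{long} if it has norm \(4\). The lattice \(Q\) is generated by the long vectors of \(M\) and the doubles of its short vectors.

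\subsubsection*{The group \(\overline T\)}
The halves of all long vectors define the same element of \(N^\sharp\). The half of a short vector is one of the other two nonzero elements. This has three consequences for nonproportional vectors of \(M\).

If \(\alpha,\alpha'\) are long, then \((\alpha\pm\alpha')/2\) lie in \(N\) and their norms add up to \(4\). So \(\alpha\perp\alpha'\). If \(s,s'\) are short, they are orthogonal. Their halves differ in \(N^\sharp\), since \((s+s')/2\) has norm \(1\). Finally, \(s\cdot\alpha\equiv2\bmod4\). So \(s\cdot\alpha=\pm2\), and \(\alpha\pm s\) is short.

We are left with two possibilities.
\begin{enumerate}[(A)]
\item The short and long vectors of \(M\) are \(\pm s\), or \(\pm s,\pm s',\pm s\pm s'\). Then \(\overline T\cong C_2\) is generated by \(s\).
\item There are no short vectors, and the long ones are \(\pm\alpha_1,\dots,\pm\alpha_k\) with \(0\le k\le4\). Then \(Q^\sat\) consists of the vectors \(\frac12\sum c_i\alpha_i\) with \(c_i\in\Z\) and \(\sum c_i\) even. So \(\overline T\) is the even weight code of length \(k\).
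\end{enumerate}

\subsubsection*{The extension}
Let \(\widehat\lambda\colon\widehat A\to A\) be the isogeny with \(\widehat\lambda\lambda=2\), and let \(\varepsilon\colon\overline T\to K\) be its restriction. The image of \(\varepsilon\) is \(2T\). If \(\overline T\cong C_2^t\) and \(\varepsilon\) has rank \(j\), then
\begin{equation}\label{eq:OG6}
  T\cong C_2^{4+t-2j}\times C_4^j .
\end{equation}

Represent \(a\in\overline T\) by a line bundle \(\cL\), and write \(2c_1(\cL)\) in terms of \(f\) and exceptional classes orthogonal to \(f\). Deform the fibration keeping these classes algebraic. They stay vertical, so \(\cL\) remains \(2\)-torsion on the smooth fibres. Hence the vanishing of \(\varepsilon(a)\), which can be tested on one smooth fibre, is a locally constant condition.

This applies to the degenerate twistor family of \(\pi\)~\cite{Ver}. Its members are fibred, have periods \(\sigma+zf\) with \(z\in\CC\), and are K\"ahler \cite[Theorem~4.7]{SV}. Given \(h\in L\) with \(h\cdot f=1\), we can choose \(z\) so that \(h\) becomes algebraic. This changes neither \(M\), \(Q\) nor \(\ker\varepsilon\). By Proposition~\ref{prop:Torelli}(ii) and~\eqref{eq:OG6}, we may therefore assume that \(\pi\) is a marked fibration.

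Let \((\Sigma,a)\) be \((\Z s,s)\) in case (A). In case (B) with \(k\ge2\), let \(\Sigma\cong2[-2]\) be the span of \((\alpha_1\pm\alpha_2)/2\), and let \(a=(\alpha_1+\alpha_2)/2\). In each case, \(\Sigma\subset N\) is unique up to isometry. Indeed, in case (A) we have \(N=\Sigma\oplus\Sigma^\perp\) with \(\Sigma^\perp\cong2\bU\oplus[-2]\). In case (B), the gluing subgroup is \(\{0,\alpha_1/2\}\) by~\eqref{eq:glue}. So \(\Sigma^\perp\) has signature \((2,2)\) and a discriminant group of order \(4\) with an element of square \(1\). It follows that \(\Sigma^\perp\cong\bU\oplus\bU(2)\), where that element is unique. Conversely, this gluing does produce \(N\).

Consider the marked fibrations with period in \(\cD_\Sigma=\cD\cap\Sigma^\perp\). For a very general period we have \(M=\Sigma\), and \(\varepsilon(a)=0\) means that \(T\) has exponent \(2\). By Proposition~\ref{prop:Torelli}(i), this depends only on the period. By local constancy, the vanishing of \(\varepsilon(a)\) depends only on the component of \(\cD_\Sigma\). The two components are exchanged by an isometry fixing \(\Sigma\), because \(\bU\subset\Sigma^\perp\). So in each of the two cases, \(\varepsilon(a)\) vanishes either always or never.

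\subsubsection*{Case \textup{(A)}}
Take the fibration \(X_0\) from the proof of Proposition~\ref{prop:Torelli}. There \(M=\Z s\), where \(2s\) is the exceptional divisor. The generic curve \(C\in|2\theta|\) is an \'etale double cover of the genus \(3\) curve \(C/\pm1\). Let \(J\) be the Jacobian of \(C/\pm1\), and let \(\eta\in J[2]\) define the cover. Then \(A=J/\langle\eta\rangle\) and \(K=\eta^\perp/\langle\eta\rangle\)~\cite{Mum2}.

The subgroup \(J[2]/\langle\eta\rangle\) is Galois invariant, is killed by \(2\), and contains \(K\) with index \(2\). Its image under \(\lambda\) is thus generated by a rational point of order \(2\) killed by \(\widehat\lambda\). So \(\varepsilon(s)=0\). Case (A) occurs, and it always gives \(T\cong C_2^5\).

\subsubsection*{Case \textup{(B)}}
Let \(u,u'\) and \(e,e'\) be the standard bases of the summands of \(\Sigma^\perp=\bU\oplus\bU(2)\). The vectors
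\[
  \alpha_3=e-e',\qquad \alpha_4=e+e'+2(u-u')
\]
are orthogonal and long. The saturation of \(\alpha_1,\dots,\alpha_4\) is then in case (B). By Proposition~\ref{prop:Torelli}, all values \(0\le k\le4\) occur.

If \(\varepsilon\) vanished on words of weight \(2\), then \(k=4\) would give \(T\cong C_2^7\). This is impossible on an abelian threefold. So \(\varepsilon\) never vanishes on a word of weight \(2\). By~\eqref{eq:OG6}, we get \(C_2^4\) for \(k\le1\), \(C_2^3\times C_4\) for \(k=2\), and \(C_2^2\times C_4^2\) for \(k=3\). For \(k=4\) we have \(t=3\) and \(j\ge2\). It remains to prove that \(j\le2\).

By Lemma~\ref{lem:Q} and its proof, exactly four prime divisors \(\Delta_i\subset\PP^3\) have reducible preimage. We have \(\pi^*\Delta_i=D_i+D_i'\), where, up to the signs of the \(\alpha_i\), the class of \(D_i\) is \(\alpha_i+2b_if\) with \(b_i\in\Z\). The degree of \(\Delta_i\) is even, because \(D_i\) and \(D_i'\) have divisibility \(2\). The class \(2f-D_i\) is exceptional. Its negative is not effective, since \(D_i\) is rigid, so it is effective. Hence \(\Delta_i\) is a quadric.

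Let \(h\) be the second standard generator of \(\bU\). For \(c\) large and odd, put
\[
  H=2h+\tfrac12\sum_{i=1}^4(2b_i-1)\alpha_i+cf\in\NS(X).
\]
Then \(H\cdot f=H\cdot D_i=H\cdot D_i'=2\) and \(8\mid H^2\). The Fujiki relation gives \(\int H^3f^3=24(H\cdot f)^3\), so \(H\) induces the polarization \(2\lambda\) on \(A\).

Let \(t_x\) be the translation by \(x\in T\). Since \(2\lambda(x)=0\), the class \(t_x^*H-H\) is vertical. It is orthogonal to all \(D_i\), so it is a multiple of \(f\). Comparing squares shows that it is zero. Thus \(T\) acts projectively on \(H^0(X,H)\), and the commutator is the Weil pairing \(e^{2\lambda}\).

For \(y\in K\) we have \(e^{2\lambda}(y,x)=e^\lambda(y,2x)\) \cite[\S23]{Mum1}. So the image of \(K\) in \(T\) modulo the radical is isotropic of order \(2^j\). Every irreducible projective representation with this commutator therefore has dimension divisible by \(2^j\), and \(2^j\mid h^0(X,H)\).

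A class in the positive cone pairs nonpositively with only finitely many exceptional prime divisors. Those other than \(D_i\) and \(D_i'\) pair positively with \(f\). So for large \(c\), the class \(H\) lies in the interior of the movable cone, and it is big and nef on a birational model \cite{HT,Mar1}. Kawamata--Viehweg vanishing and the Riemann--Roch formula of~\cite{RO} give
\[
  h^0(X,H)=4\binom{H^2/2+3}{3}.
\]
Since \(4\mid H^2/2\), the binomial coefficient is odd. Hence \(j\le2\), and \(k=4\) gives \(T\cong C_2^3\times C_4^2\). \qed

\end{document}
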